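\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\dz{\mathcal{D}}
\def\dzp{\mathcal{D}^\perp}
\def\D{\mathrm{D}}
\def\hm{\widehat M}

\begin{document}

\title[Parallel Weyl tensor]{The global structure of compact manifolds\\ with parallel Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ECS manifold is a pseudo-Riemannian manifold whose Weyl tensor is parallel, although the metric is neither conformally flat nor locally symmetric. We prove that every compact ECS manifold is finitely covered by a bundle over the circle or over a closed surface. The circle can be used whenever the dimension is even, the index is at most two, or the metric is locally homogeneous. Fibration theorems were previously available for ECS manifolds of rank one, and for a class of Ricci-recurrent ones of rank two. Ours follows from a structure theorem for the canonical codimension-two foliation of an arbitrary compact rank-two ECS manifold. No completeness, analyticity or genericity is assumed.
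\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is called an \emph{ECS manifold} if its Weyl tensor $W$ is parallel, while neither $W$ nor $\nabla R$ vanishes identically. The vectors whose dual $1$-forms divide all the $2$-forms $W(a,b,\cdot,\cdot)$ then constitute a null parallel distribution $\dz$, found by Olszak \cite{olszak}. Its dimension, equal to $1$ or $2$, is the \emph{rank} of the manifold.

The first ECS metrics are due to Roter \cite{roter}, and the local classification to Derdzinski and Roter \cite{dr-tohoku,dr-local}. Compact examples of rank one exist for all $n\ge5$ \cite{dr-compact,dt-new}. Derdzinski and Terek \cite{dt-homog} constructed compact ones of rank two, some of them locally homogeneous, for all odd $n\ge5$. Each of these is a bundle over the circle, which leads to the question: To what extent is such a structure forced?

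Up to a double covering, it is forced in Lorentzian signature \cite{dr-jgp}, and in rank one in the absence of local homogeneity \cite{dt-top,dt-corr}. A recent paper \cite{dt-rec} extends the latter result to those rank-two manifolds in which a null parallel line field contains the image of the Ricci tensor. In all three situations a parallel foliation of codimension one is given in advance. A general rank-two manifold only has the foliation $\dzp$, of codimension two. This paper deals with the general case. By the \emph{index} of a metric of signature $(p,q)$ we mean $\min(p,q)$.

\begin{thm}\label{A}
Every compact ECS manifold has a finite covering space which is a bundle over the circle or over a closed surface. The base may be chosen to be the circle if any one of the following conditions holds.
\begin{enumerate}
\item[(i)] The dimension is even.
\item[(ii)] The index is at most two.
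\item[(iii)] The metric is locally homogeneous.
\item[(iv)] There is no point at which the Ricci tensor is semidefinite of rank two.
\end{enumerate}
\end{thm}

In particular, the circle always works for $n\le6$. Theorem~\ref{A} is derived from a description of the \emph{leaves}, by which we mean those of $\dzp$.

\begin{thm}\label{B}
Every compact rank-two ECS manifold has a finite covering space $M$ with one of the following properties.
\begin{enumerate}
\item[(a)] The leaves are the fibres of a bundle over a closed orientable surface $\Sigma$.
\item[(b)] $M$ is a bundle over the circle, the fibres are unions of leaves, and over a residual subset of the circle every leaf is dense in its fibre.
\item[(c)] Smooth functions constant along the leaves are constant, and $\dzp$ is annihilated by a closed $1$-form without zeros.
\item[(d)] $M$ is a bundle over $S^2$, and $\dzp$ is transversely modelled on $S^2$, with an infinite holonomy group consisting of rotations about one axis.
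\end{enumerate}
In case {\rm(d)}, and in case {\rm(a)} with $\chi(\Sigma)\ne0$, all of the conditions {\rm(i)--(iv)} fail.
\end{thm}

Whether the cases named in the last sentence actually occur is left open. The next result shows that the hypothesis on the line field in \cite{dt-rec} is redundant, and that type (III), one of the four types of ECS manifolds listed there, has no compact representatives.

\begin{thm}\label{C}
If the Ricci tensor of a compact ECS manifold has rank at most one everywhere, then its image lies in a globally defined null parallel line field.
\end{thm}

The leaf spaces of $\dzp$ are, locally, centroaffine surfaces in $\R^3$ \cite{dr-tohoku}, \cite[Theorem 5.1]{dt-rec}. Our main tool is a polynomial-valued differential form (Section~\ref{dm}) which makes volumes of leaves depend polynomially on the point of the surface. It is a twisted version of Rummler's relatively closed forms \cite{rummler}, built in the manner of the radiance classes of Goldman and Hirsch \cite{gh}. We use it to show that one compact leaf without holonomy forces all leaves to be compact, by the bounded-volume argument of \cite{ems,pereira}. If there is no such leaf, we continue families of compact hypersurfaces, as is done in \cite{dt-top}. Our hypersurfaces, however, are not leaves of a given foliation, and they might develop ever sharper folds. Section~\ref{af} excludes this: the number of folds is controlled by a derivative of order $1/2$ of the polynomial. Examples realizing (a), with a Ricci tensor attaining rank two, appear in the Appendix.

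\section{Preliminaries}\label{pr}

Manifolds are connected, and all objects are of class $C^\infty$. Given an ECS manifold $(M,g)$, we set $h=\mathrm{Ric}/(n-2)$ and $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. By \cite[Lemma 2.2]{dr-local} and the second Bianchi identity, the endomorphism $h^\sharp$ takes values in $\dz$, the tensor $T=\nabla h$ is totally symmetric, the connection induced in $V=\dzp/\dz$ is flat, and
\begin{equation}\label{cur}
R(a,b)c=h(b,c)a-h(a,c)b+g(b,c)h^\sharp a-g(a,c)h^\sharp b+W(a,b)c.
\end{equation}
In rank two, $W=\pm\,\omega\otimes\omega$ for a parallel $2$-form $\omega$ with the kernel $\dzp$, defined up to a sign \cite[Lemma 2.1]{dr-global}.

Unless stated otherwise, $(M,g)$ is from now on \emph{compact and of rank two}. Passing to a finite covering, we assume that $\omega$ is single-valued and $V$ is oriented. Let $\varpi:TM\to Q=TM/\dzp$ be the projection. We also treat $\omega,h,T$ as tensors on $Q$. The curvature of $Q$, given by
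\begin{equation}\label{cuq}
R(a,b)w=h(b,w)\,\varpi a-h(a,w)\,\varpi b,
\end{equation}
annihilates $h$, so that $\nabla T$ is totally symmetric. Thus $h$ and $T$ are parallel along the leaves. Consequently $\kappa=\det h$ and the discriminant of the binary cubic form $T$, both taken relative to $\omega$, are \emph{basic} functions, that is, constant along the leaves.

\begin{remark}\label{tisch}
A compact manifold admitting a closed $1$-form without zeros is a bundle over the circle \cite{tischler}.
\end{remark}

\begin{remark}\label{norms}
We fix a Riemannian metric on $M$ and Euclidean fibre metrics in the vector bundles involved. Norms, lengths, volumes, completeness and second fundamental forms refer to them. By compactness, along a path of bounded length the norm of a parallel section changes by a bounded factor. Also, a complete submanifold of $M$, or of a covering of $M$, with bounded second fundamental form and finite volume is compact, since the volumes of its unit balls have a positive lower bound. The second fundamental forms of $\nabla$-totally geodesic submanifolds, such as the leaves, are uniformly bounded.
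\end{remark}

\section{The developing map and a polynomial-valued form}\label{dm}

Let $E=\R x\oplus Q$, where $x$ is the unit section of the trivial line bundle. We define a connection $\D$ in $E$ and a section $\ell$ of $E^*$ by
\begin{equation}\label{con}
\D x=\varpi,\qquad \D w=\nabla w-h(\cdot,w)\,x,\qquad \ell(x)=1,\qquad \ell(w)=0,
\end{equation}
for sections $w$ of $Q$. Then $\D\ell=h$. By \eqref{cuq} and symmetry of $\nabla h$, the connection $\D$ is flat. It preserves the volume form with $\det(x,w,w')=\omega(w,w')$. Using Selberg's lemma \cite{selberg}, we pass to a finite covering so as to make its holonomy group $H\subseteq\mathrm{SL}(3,\R)$ \emph{torsion-free}. The holonomy of a loop $\gamma$ is denoted by $\bar\gamma$.

Over the holonomy covering $\hm$, with $M=\hm/H$, we identify $E$ with $\hm\times\R^3$. Then $x$ becomes an $H$-equivariant mapping $\hm\to\R^3$. Its radial projection $[x]:\hm\to S^2$ is a submersion, and the leaves in $\hm$ are the components of its fibres.

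\begin{lemma}\label{form}
There exists an $(n-2)$-form $\Omega$ on $M$, valued in homogeneous polynomials of degree $n-3$ on $E$, such that
\begin{enumerate}
\item[(1)] $d[\Omega(y)]$ is divisible by $\omega$ for every local parallel section $y$ of $E$,
\item[(2)] $\Omega(x)$ restricts to a volume form on each leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a right inverse $\sigma:Q\to TM$ of $\varpi$ with a null image. (Any right inverse can be so corrected by a $\dz$-valued term.) For a local parallel section $y=y_0x+w$ we have $dy_0=h(\cdot,w)$ and $\nabla w=-y_0\varpi$. Hence, with $Y=\sigma w$, the $1$-form $\Theta_y=\nabla Y+y_0\,\mathrm{Id}$ takes values in $\dzp$. By \eqref{cur},
\begin{equation}\label{dth}
(d^\nabla\Theta_y)(a,b)=g(b,Y)h^\sharp a-g(a,Y)h^\sharp b+W(a,b)Y\in\dz.
\end{equation}
Thus $u_y=\Theta_y\bmod\dz$ is a closed $V$-valued $1$-form. For two parallel sections we set $\zeta_{yy'}=g(\Theta_y,Y')-y_0'\,g(Y,\cdot)$. As $g(Y,Y')=0$, this $1$-form is skew-symmetric in $y,y'$. If we differentiate it, using \eqref{dth}, the terms involving $h$ cancel, and so do those involving $y_0'$. What remains is
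\begin{equation}\label{dze}
d\zeta_{yy'}=-\langle u_y\wedge u_{y'}\rangle\pm\omega(w,w')\,\omega,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the fibre metric of $V$ induced by $g$.

Let $\nu_y$ be the exterior product of the $n-4$ components of $u_y$ in a parallel oriented orthonormal frame of $V$. Then $d\nu_y=0$ and $\nu_y\wedge u_y=0$. Writing $\zeta_{yy'}=\det(y,y',\zeta)$, for an $E$-valued $1$-form $\zeta$, we obtain
\[
\zeta_{yy'}\wedge\zeta_{yy''}=\det(y,y',y'')\,\vartheta_y,\qquad\text{where }\ \vartheta_y(a,b)=\det(y,\zeta a,\zeta b).
\]
Now $\Omega(y)=\nu_y\wedge\vartheta_y$ has degree $n-3$ in $y$, and \eqref{dze} gives (1). At a point where $y=x$, the restrictions of $\Theta_y$ and $\zeta_{yy'}$ to $\dzp$ are $\mathrm{Id}$ and $g(\cdot,Y')$. This yields (2), since $g$ pairs $\dz$ nondegenerately with $Q$.
\end{proof}

We orient the leaves by $\Omega(x)$. Note that $\Omega(y)$ is closed on every hypersurface tangent to $\dzp$, since $\omega$ restricts to zero there.

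\section{From one compact leaf to a fibration}\label{cl}

\begin{proposition}\label{stab}
If some leaf in $\hm$ is compact, then {\rm(a)} of Theorem~\ref{B} holds, and $P(x)>0$ for some $H$-invariant homogeneous polynomial $P$ of degree $n-3$.
\end{proposition}

\begin{proof}
A compact component of a fibre of a submersion has a product neighborhood. Thus the union $U$ of the compact leaves in $\hm$ is open. For such a leaf $L$, let $P_L(y)=\int_L\Omega(y)$, where $y\in\R^3$. Stokes's theorem, applied to one-parameter families of leaves, shows that $P_L$ is locally constant as a function of $L$. The volume of $L$ is comparable to $P_L(x(L))$.

If $U\ne\hm$, some path lies in $U$ except for its endpoint $o$. Along it $P_L$ is constant and $x$ is bounded, so that the leaves have bounded volumes. Every compact connected domain in the leaf through $o$ has a product neighborhood, and is therefore approximated by domains in these leaves. Hence the leaf through $o$ has finite volume. By Remark~\ref{norms} it is compact, a contradiction.

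Consequently, $\hm$ is a bundle with compact fibres over its leaf space. The action of $H$ on this surface is proper and cocompact, and it is free as $H$ is torsion-free. We let $\Sigma$ be the quotient surface, oriented by $\omega$, and set $P=P_L$.
\end{proof}

\begin{lemma}\label{parity}
In Proposition~\ref{stab}, suppose that $\chi(\Sigma)\ne0$. Let $P'$ be a nonconstant homogeneous polynomial, $H$-invariant up to constant factors, with $P'(x)\ne0$ everywhere. Then $\deg P'$ is even. Furthermore, a finite-index subgroup of $H$ preserves a quadratic form $B$ such that, everywhere, $B(x)>0$ and $B$ is definite on the $B$-orthogonal complement of $x$.
\end{lemma}

\begin{proof}
If $\Sigma$ is a sphere, $H$ is trivial and $[x]$ is surjective, which gives both claims. Let $\chi(\Sigma)<0$. Passing to a finite covering, we may assume that $H$ lies in the identity component of the algebraic group stabilizing the line $\R P'$. Denote its Lie algebra by $\mathfrak p\subseteq\mathfrak{sl}(3,\R)$.

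A $\mathfrak p$-invariant line would give a trivial parallel line subbundle of $E$ over $\Sigma$. For its section $z_0x+w$ without zeros, \eqref{con} yields $\nabla w=-z_0\,\mathrm{Id}$ at each zero of the vector field $w$. Thus $\chi(\Sigma)\ge0$, and so no such line exists.

Suppose that $\mathfrak p$ preserves a plane $\operatorname{Ker}\lambda$. It then acts on the affine chart $\lambda\ne0$ of $\R\mathrm P^2$ with an irreducible linear part and no fixed point. Hence it contains all translations: otherwise it would contain none, and would either be semisimple or have a central element with an invertible linear part, which forces a fixed point. Thus $P'$ is a multiple of a power of $\lambda$, and $\Sigma$ has an affine structure. This gives $\chi(\Sigma)=0$ by Benz\'ecri's theorem \cite{benzecri}, again a contradiction.

Therefore $\mathfrak p$ is an irreducible proper subalgebra, that is, the orthogonal algebra of a nondegenerate form $B$, and $P'$ is a multiple of a power of $B$. We may assume that $B(x)>0$. The metric induced by $B$ in $x^\perp\cong T\Sigma$ is definite since $\chi(\Sigma)\neq0$.
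\end{proof}

\section{Tubes}\label{tu}

By a \emph{tube} we mean a local diffeomorphism $N\times I\to M$, with a closed manifold $N$ and an open interval $I$, such that the pullback of $\dzp$ is tangent to the \emph{slices} $N_s=N\times\{s\}$. Any nonconstant basic function gives rise to a tube, near a component of a regular level. In this section and the next we assume that
\begin{equation}\label{ncl}
\text{no leaf in }\hm\text{ is compact.}
\end{equation}

\begin{lemma}\label{types}
In any tube, for all $s$ in a residual set, every leaf in $N_s$ is dense in $N_s$. The tube is of one of the following two kinds.

\emph{Straight:} the slices are totally geodesic, and $x$ develops them into planes which contain a unique holonomy-invariant line $Z$, with $x\notin Z$ everywhere.

\emph{Curved:} on the universal covering, $x=e^{\theta K}y(s)$, where $K\in\mathfrak{sl}(3,\R)$ has a cyclic vector and $d\theta$ descends to $N\times I$. Each loop $\gamma$ has the holonomy $\exp(K\int_\gamma d\theta)$, these elements are dense in $\exp\R K$, and the slices which are not totally geodesic are dense.
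\end{lemma}

\begin{proof}
Writing $\omega=ds\wedge\beta$, we obtain on each $N_s$ a closed $1$-form $\beta_s$ with the kernel $\dzp$. Let $\theta$ be its primitive on the universal covering, chosen smoothly in $s$. As $N$ is compact, $(\theta,s)$ identifies the leaf space of the universal covering with $\R\times I$. Thus
\[
x(\theta+b_\gamma(s),s)=\bar\gamma\,x(\theta,s),\qquad b_\gamma(s)=\textstyle\int_\gamma\beta_s.
\]
If $b_\gamma$ vanishes on an interval, then $\bar\gamma=1$. Hence, for $s$ in a residual set $I'$, the relation $b_\gamma(s)=0$ implies that $\bar\gamma=1$. For $s\in I'$ the periods $b_\gamma(s)$ are dense in $\R$, or else the leaves in $N_s$ would be compact and without holonomy, contrary to \eqref{ncl}. This proves the first claim, and shows that basic functions on the tube depend only on $s$. One of them is $\det\Phi$, for the matrix $\Phi=[x,x_\theta,x_{\theta\theta}]$.

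Suppose that $\det\Phi=0$ on an interval. Each curve $x(\cdot,s)$ then lies in a plane $\operatorname{Ker}\lambda_s$, invariant under all $\bar\gamma$. As $\dot\lambda_s(x)=-\lambda_s(x_s)\ne0$, the curve $s\mapsto[\lambda_s]$ in the dual projective plane is immersed. By \eqref{ncl}, some $\bar\gamma$ differs from $1$, and its fixed-point set consists of finitely many points and at most one line. Hence all $\lambda_s$ annihilate a unique line $Z$, and every $\bar\gamma$ has an eigenspace of dimension at least two. Also $x\notin Z$, since $\dot\lambda_s(x)\neq0$. The slices are totally geodesic as $\nabla d[\lambda(x)]=-\lambda(x)h$ for parallel $\lambda$. If $\det\Phi$ vanishes identically, the tube is thus straight.

Where $\det\Phi\ne0$, the matrix $\Phi^{-1}\Phi_\theta$ is basic, and so $\Phi=e^{\theta K_s}\Phi(0,s)$ for a traceless $K_s$ with a cyclic vector, while $\bar\gamma=\exp(b_\gamma(s)K_s)$. One-parameter subgroups of $\mathrm{SL}(3,\R)$ are closed. For $s\in I'$ the group $\exp\R K_s$ is therefore the closure of the holonomy group of the tube, and equals a fixed $\exp\R K$. Its elements close to, but different from, $1$ have no two-dimensional eigenspace. Hence $\det\Phi$ cannot vanish on an interval. By continuity, $Kx=\phi(s)x_\theta$ everywhere, and $\phi\neq0$ as $\dim\operatorname{Ker}K\le1$. Dividing $\theta$ by $\phi(s)$, we get $x_\theta=Kx$ and $\bar\gamma=\exp(b_\gamma(s)K)$, so that the new periods $b_\gamma$ are constant.
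\end{proof}

In a curved tube, $K$ is a parallel section of $\operatorname{End}E$. The section $v=Kx$ of $Q$ has no zeros, is parallel along the leaves, and spans $\varpi(TN_s)$. Differentiating the equality $\ell(Kx)=0$, we see that
\begin{equation}\label{lk}
h(v,w)=-\ell(Kw)\quad\text{for all }w\in Q.
\end{equation}
For $y\in\R^3$, the form $d\theta\wedge\Omega(e^{\theta K}y)$ descends to $N\times I$. It is closed, since $d\theta\wedge\omega=0$. Therefore the homogeneous polynomial
\begin{equation}\label{pol}
P(y)=\int_{N_s}d\theta\wedge\Omega(e^{\theta K}y),
\end{equation}
of degree $n-3$, does not depend on $s$. Its derivative along the vector field $y\mapsto Ky$ equals $\int_{N_s}d[\Omega(e^{\theta K}y)]=0$. Thus $P$ is $K$-invariant, and $P(x)\ne0$ everywhere in the tube by Lemma~\ref{form}(2).

\begin{remark}\label{fit}
The slices of two tubes, possibly equal, are tangent wherever their images meet. Otherwise the preimage, in the second tube, of the image of one slice of the first would be a closed nowhere dense union of leaves meeting all slices in some interval, contrary to Lemma~\ref{types}.

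Each component $U^*$ of the union of the images of all tubes thus carries a foliation by compact hypersurfaces. A compact hypersurface meets a compact transversal in a finite set, so that the holonomy groups of this foliation have order at most two. Its leaf space is therefore a one-dimensional manifold, with boundary points corresponding to one-sided hypersurfaces. If the leaf space is compact, then $U^*=M$, and (b) of Theorem~\ref{B} holds for $M$ or a double covering.
\end{remark}

Suppose now that this leaf space is a line or a half-line. After removing at most one hypersurface from $U^*$ we obtain an embedded tube $U=N\times I$. By an \emph{end} we mean a set $U_+=\{s>s_0\}\subseteq U$ representing an end of the leaf space, with $s$ reversed if necessary. We are free to increase $s_0$. The boundary of $U_+$ in $M$ consists of $N_{s_0}$ and a nonempty compact set $\partial_+$, disjoint from the images of all tubes.

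\begin{remark}\label{limit}
A shortest path to $\partial_+$ from a nearby point of $U_+$ lies in $U_+$, except for its endpoint $o$. Parallel sections over $U$ extend along it to $o$. Any function of $s$ obtained by contracting such sections with $x$ and $\ell$ therefore has a finite limit at the end, namely, its value at $o$.
\end{remark}

\begin{remark}\label{zero}
If $K$ is extended in a parallel manner to a limit point of a curved tube, and $Kx\in\R x$ there, then $Kx=0$ and $\ell K=0$, by the relation $\ell(Kx)=0$ and \eqref{lk}. As $\operatorname{rank}K\ge2$, the restriction of $K$ to $Q$ is then traceless and invertible. Hence $[x]$ is a centre or a saddle for the flow of $K$ on $S^2$.
\end{remark}

\begin{lemma}\label{extend}
The second fundamental forms of the slices in an end $U_+$ cannot be uniformly bounded. In particular, $U$ is curved.
\end{lemma}

\begin{proof}
Suppose that they are bounded. So is then the divergence of the unit normal field of the slices. Since $M$ has finite volume, the divergence theorem shows that the volumes of $N_s$, $s>s_0$, are bounded.

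Lift $U$, and the path leading to $o$, to the covering $M'$ of $M$ associated with the image of $\pi_1U$. Now $Z$, or $K$, extends to a parallel object on $M'$. The great circles through $Z$, or the orbits of $K$, pull back under $[x]$ to a transversely real-analytic codimension-one foliation $\mathcal N$. It extends the foliation of $U$ by slices, and is defined away from the set where $x\in Z$ or, respectively, $Kx\in\R x$.

That set does not meet the closure of $U_+$ in $M'$. In fact, a compact slice contains each local leaf of $\mathcal N$ which it meets, and so cannot meet one that runs into a singular point. This settles the straight case. In the curved case, by Remark~\ref{zero}, it leaves only ellipses or hyperbolas approaching their centre, and these have unbounded curvatures.

The leaf $N_+$ of $\mathcal N$ through $o$ lies in the closure of $U_+$. It is thus complete and has bounded second fundamental form. Any finite family of disjoint small closed balls in $N_+$ is approximated by disjoint balls in a single slice, as one sees by lifting paths which join them to $o$. Hence $N_+$ has finite volume, and so it is compact. An orientation-preserving holonomy germ of $N_+$ fixes the points of the compact leaves $N_s$ accumulating at $o$. Being analytic, it is trivial. Reeb's stability theorem now provides a tube whose image contains $o$, which is impossible as $o\in\partial_+$.
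\end{proof}

\section{The absence of folds}\label{af}

We call an end $U_+$ a \emph{cap} if $\exp\R K$ is a circle, $\partial_+$ is a finite union of compact leaves, and $U_+\cup\partial_+$ is open in $M$.

\begin{proposition}\label{caps}
Under the assumption \eqref{ncl}, every end is a cap.
\end{proposition}

\begin{proof}
The letters $c,C$ stand for positive constants which may change from one formula to the next. The function $k=\det(x,Kx,K^2x)=\omega(v,\nabla_vv)$ depends only on $s$, and is bounded on $U_+$ by Remark~\ref{limit}. The slices have the conormal $\omega(v,\cdot)$, so that their second fundamental forms are bounded by $C(1+|k|\,|v|^{-3})$. By Lemma~\ref{extend} it suffices to show that, unless $U_+$ is a cap,
\begin{equation}\label{goal}
|k|\le C|v|^3\quad\text{on }U_+.
\end{equation}

Write $K^3=\varepsilon K+\det K$, where $\varepsilon\in\R$. The function $h(v,v)=-\ell(K^2x)$ is basic, and hence constant on the slices. By \eqref{lk}, $T(v,v,v)=-2h(v,\nabla_vv)=2\det K$. If $\det K\neq0$, then $|v|\ge c$ and \eqref{goal} follows.

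Let $\det K=0$. Then $K^2-\varepsilon=z\otimes\lambda$ for nonzero $z,\lambda$ with $Kz=0$ and $\lambda K=0$. Both are parallel on $U$, and $\lambda(x)$ is a function of $s$.

Suppose first that $\lambda(x)\to0$ at the end. As $h(v,v)=-\varepsilon-\ell(z)\lambda(x)\to-\varepsilon$, we again get $|v|\ge c$ if $\varepsilon\ne0$. If $\varepsilon=0$, then $K(x_1,x_2,x_3)=(x_2,x_3,0)$ and $\lambda=x_3$ in suitable linear coordinates. Thus $|k|=C|x_3|^3$, while $h(v,v)=-\ell_1x_3$ and $\ell_1x_2+\ell_2x_3=0$. At $o$ we have $x_3=0$ and, by Remark~\ref{zero}, $x_2\ne0$, so that $\ell_1=0$ and $\ell_2x_2=1$ there. Consequently, $h(v,v)=\ell_2x_3^2/x_2\ge cx_3^2$ near the end. Hence $|v|\ge c|x_3|$, proving \eqref{goal}.

In the remaining case we may assume that $1/2<\lambda(x)<2$ on $U_+$. Set $\hat x=x/\lambda(x)$. On the plane $\lambda=1$, our $K$ is an area-preserving affine vector field. In suitable affine coordinates, a constant multiple of its Hamiltonian is
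\begin{equation}\label{nf}
\pm(\xi^2+\eta^2),\qquad \xi\eta,\qquad\text{or}\qquad\pm(\xi+\eta^2).
\end{equation}
We use this function of $\hat x$ as the parameter $s$, arranging that it increases towards the end, with a finite limit $s_+$. The Hessian of $s$, evaluated on the vector field $K$, is an affine function $e(s)$ of $s$. It vanishes only at the critical value $s=0$ in the first two cases of \eqref{nf}. We choose $s_0$ so that $e\ne0$ on $[s_0,s_+)$.

The volume form $\lambda(x)^{-n}\omega\wedge\Omega(x)$ is a constant multiple of $ds\wedge d\theta\wedge\Omega(\hat x)$. Its push-forward under $s$ thus has a density $\mu$ proportional to $P(\hat x)$, for $P$ in \eqref{pol}. Since $P$ is $K$-invariant,
\begin{equation}\label{mass}
\mu\ \text{ is a polynomial function on }(s_0,s_+).
\end{equation}
We now prove, in five steps, that either $U_+$ is a cap or $|v|\ge c$.

\smallskip\noindent\emph{Step 1: $\lambda$ is bounded on $U_+$.}
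The $1$-form $d[\lambda(x)]=\lambda\varpi$ is conormal to the slices, and its norm is comparable to $|\lambda|$ wherever $|\lambda|$ is large. Starting from a point with very large $|\lambda|$, follow the unit normal field, in the direction of decreasing $s$, for unit time. By Remark~\ref{norms}, $|\lambda|$ remains large, so that we do not reach $N_{s_0}$. Then $\lambda(x)$ changes monotonically by more than $2$, which is impossible.

\smallskip\noindent\emph{Step 2: sheets.}
Cover $M$ by finitely many small foliation boxes, each relatively compact in a larger one, and fix a subordinate partition of unity $\varrho_i$. A \emph{sheet} is a component $S$ of the intersection of $U_+$ with a specified box. Extend $\lambda$ and $K$ from $S$ to parallel sections over the box. By Step 1, for small enough boxes $\lambda(x)\ge1/4$ there. Thus $\hat x$ identifies the set of plaques of the box with a domain $\Delta$ in the Euclidean plane $\lambda=1$, within the fibre of $E$ at the centre of the box. We regard $S$ as an open subset of $\Delta$.

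These charts depend on $S$, but range over a compact family. Integrating $\varrho_i\lambda(x)^{-n}\omega\wedge\Omega(x)$ along the plaques, we obtain a density $f\ge0$ on $\Delta$ with
\[
\|f\|_{C^2}\le C,\qquad\operatorname{dist}(\operatorname{supp}f,\partial\Delta)\ge c.
\]
Here and below the constants do not depend on $S$, and sheets disjoint from $\operatorname{supp}f$ are discarded. For $t\in(s_0,s_+)$, let $\mu_S(t)$ and $\bar\mu_S(t)$ be the integrals of $f/|ds|$ and $1/|ds|$, with respect to arc length, over $S\cap\{s=t\}$. Then
\begin{equation}\label{sums}
\textstyle\sum_S\mu_S=\mu,\qquad\sum_S\bar\mu_S\le C\mu\le C.
\end{equation}

The function $s$ extends from $S$ to a quadratic polynomial on the plane. In Euclidean coordinates depending on $S$, it reads
\[
s=A\eta^2+p(\xi),\qquad\text{with }\ |p''|/2\le|A|\le C|K|,\quad A\neq0.
\]
On $S$ the norms $|ds|$ and $|v|$ are comparable. The properties of $e$ give
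\begin{equation}\label{est}
|e(s)|\le C|A|\,|ds|^2,\qquad c(s_+-p)\le|A|\,(p')^2\le C\ \text{ if }s_0<p<s_+.
\end{equation}
In the first two cases of \eqref{nf} we also have $|Ap''|\geq c$. Compactness of the sets $N\times[a,b]$ has the following consequence.
\begin{enumerate}
\item[($*$)] A path in $\Delta$ starting in $S$ remains in $S$ as long as $s_0<s<s_+$. If it leaves this range through $s=s_0$, then $|A|\le C$, as $K$ is bounded on $N_{s_0}$.
\end{enumerate}

\smallskip\noindent\emph{Step 3: thin and thick sheets.}
Fix a large $A_0$. Call $S$ \emph{thin} if $|A|\ge A_0$, and \emph{thick} otherwise. If $S$ is thin and $(\xi,\eta)\in S\cap\operatorname{supp}f$, then
\begin{equation}\label{thin}
A>0,\qquad p(\xi)>s_0,\qquad(\xi,\eta')\in S\ \text{ whenever }A\eta'^2+p(\xi)<s_+.
\end{equation}
Namely, if $A<0$ or $p(\xi)\le s_0$, then by varying $\eta$ we could decrease $s$ to $s_0$ within the small distance $[(s_+-s_0)/|A|]^{1/2}$, contrary to ($*$). The segment appearing in \eqref{thin} is similarly short, and ($*$) places it in $S$.

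Suppose that $s$ has the normal form $-(\xi^2+\eta^2)$ and $s_+=0$. By \eqref{thin} all sheets are thick, and so their Hessians are uniformly definite. A point of $S\cap\operatorname{supp}f$ at which $s$ is close to $0$ is then close to the critical point. By ($*$), $S$ contains a punctured disc of fixed radius about the critical point. Thus, near any of its points, $\partial_+$ is a single plaque whose complement lies in $U_+$. In other words, $U_+$ is a cap.

From now on we exclude this case. We claim that, for every $A_1>0$,
\begin{equation}\label{thick}
|ds|\ge c(A_1)>0\ \text{ on }S\cap\operatorname{supp}f,\ \text{ for all sheets with }|A|\le A_1.
\end{equation}
If $e(s_+)\ne0$, this is clear from \eqref{est}. Otherwise $s$ has a uniformly nondegenerate saddle, with the critical value $s_+$. Were $|ds|$ too small, the saddle would lie nearby in $\Delta$ and, by ($*$), $S$ would contain a sector of $\{s<s_+\}$ at the saddle. Then $\bar\mu_S(t)\to\infty$ as $t\to s_+$, contradicting \eqref{sums}.

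For a thick sheet, $\mu_S'(t)$ is the integral of $|ds|^{-1}\operatorname{div}(f|ds|^{-2}\operatorname{grad}s)$ over $S\cap\{s=t\}$. Hence $|\mu_S'|\le C\bar\mu_S$, by \eqref{thick}. In view of \eqref{mass} and \eqref{sums}, \emph{the sum $\mu_*$ of the functions $\mu_S$ over all thin sheets is Lipschitz on $(s_0,s_+)$.}

\smallskip\noindent\emph{Step 4: counting folds.}
By a \emph{tip at the level $t$} we mean a point $(\xi,0)$ of a specified thin sheet, with $p(\xi)=t$. We claim that, for all $t$ near $s_+$,
\begin{equation}\label{tips}
\text{the sum of the values of $f$ over all tips at the level $t$ is at most }C.
\end{equation}
As $\mu_*$ is Lipschitz, so is, near $s_+$, its Abel transform
\[
G(t)=\int_{s_0}^t\frac{\mu_*(s)\,ds}{\sqrt{t-s}}=\sum_{S\text{ thin}}G_S(t),\qquad G_S(t)=\int_{S\cap\{s<t\}}\frac{f\,d\xi\,d\eta}{\sqrt{t-s}}.
\]
Let $J$ be the set of the $\xi$-coordinates of the points of $S$ at which $f>0$. By \eqref{thin},
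\[
G_S(t)=A^{-1/2}\!\int_{J\cap\{p<t\}}\!\Psi\Big(\xi,\frac{t-p(\xi)}A\Big)d\xi,\qquad\Psi(\xi,b)=\int_0^\pi\! f(\xi,\sqrt b\cos\varphi)\,d\varphi.
\]
Here $\Psi(\xi,0)=\pi f(\xi,0)$. Also $|\partial\Psi/\partial b|\le C$, since $\|f\|_{C^2}\le C$ and $\int_0^\pi\cos\varphi\,d\varphi=0$. Next, \eqref{thin} gives
\[
\bar\mu_S(t)\ge\int_{J\cap\{p<t\}}\frac{d\xi}{\sqrt{A(t-p)}}\ge cA^{-1/2}\operatorname{length}(J\cap\{p<t\}).
\]
Therefore, for small $\delta>0$,
\[
G_S(t+\delta)-G_S(t-\delta)\ge\pi A^{-1/2}\!\int_{J\cap\{|p-t|<\delta\}}\!f(\xi,0)\,d\xi-C\delta\,\bar\mu_S(t+\delta).
\]
We sum this over the thin sheets, using \eqref{sums}, divide by $\delta$, and let $\delta\to0$. Since $|p'|\le CA^{-1/2}$ at each tip by \eqref{est}, Fatou's lemma yields \eqref{tips}.

Furthermore, a point $(\xi,\eta)\in S\cap\operatorname{supp}f$ of a thin sheet, with $s=t$ and small $|ds|$, lies within the distance $C|ds|$ from a tip of $S$ at the level $t$. In fact, $2A|\eta|\le|ds|$. Moving from $(\xi,0)$ along the $\xi$-axis so as to increase $p$, we have $|p'|\ge c[(t-p)/A]^{1/2}$ by \eqref{est}. We thus reach $p=t$ within the distance $C[A(t-p(\xi))]^{1/2}=CA|\eta|$, staying in $S$ by ($*$).

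\smallskip\noindent\emph{Step 5: the conclusion.}
Suppose that $|v(q_j)|\to0$ for some points $q_j\in U_+$ converging to $q\in M$. Then $t_j=s(q_j)\to s_+$. Let $L$ be the leaf through $q$, and $\widehat L$ a leaf over it in $\hm$. By \eqref{ncl} and Remark~\ref{norms}, $\widehat L$ has infinite volume. We may thus choose finitely many distinct plaques of $\widehat L$, in lifts of our boxes, for which the sum of the integrals $\int\varrho_i\,\Omega(x)$ is as large as we please. Join them by paths in $\widehat L$ to a fixed point over $q$.

For large $j$, the projections of these paths lift to nearby paths in the leaf through $q_j$. Since $v$ is parallel along leaves, $|v|$ tends to $0$ at their endpoints as $j\to\infty$. By \eqref{thick}, the endpoints lie in thin sheets with $A\to\infty$. By Step 4, these sheets contain tips at the level $t_j$ converging to the projections of the chosen plaques. The values of $f$ at these tips are, for large $j$, at least $c\int\varrho_i\,\Omega(x)$. In view of \eqref{tips}, the tips cannot all be distinct.

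Hence two fixed plaques lead, for infinitely many $j$, to the same tip of the same sheet. They are then distinct lifts of one plaque of $L$, and the two paths combine into a loop $\gamma$ in $L$ with $\bar\gamma\ne1$. The two lifted paths, joined within the sheet, form a nearby loop in $U$. Thus $\bar\gamma\in\exp\R K_j$, where $K_j$ is the value of $K$ at $q_j$, transported to $q$ along a short path.

Being the holonomy of a loop in a leaf, $\bar\gamma$ fixes both $x$ and $\ell$, and $\ell(x)=1$. It is therefore not a single Jordan block, so that $K$ is not nilpotent. As $H$ is torsion-free, $\bar\gamma$ then has three distinct complex eigenvalues. The operators $K_j$ commute with $\bar\gamma$ and have a fixed spectrum, so they range over a finite set. This contradicts the relations $A\to\infty$ and $A\le C|K|$. Hence $|v|\ge c$, which proves \eqref{goal}.
\end{proof}

\section{Constant invariants}\label{ci}

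We no longer assume \eqref{ncl}. The first part of the next proof adapts the classical argument for complete developable surfaces \cite{hn}.

\begin{lemma}\label{cyl}
Let $\kappa=0$ identically. Over the nonempty open set $O=\{h\ne0\}$, the kernel $Z\subseteq Q$ of $h$ is $\D$-parallel, and $h=\pm\alpha\otimes\alpha$ for a closed $1$-form $\alpha$, defined up to a sign. If $O\ne M$, every component of $O$ contains an embedded tube whose slices are integral manifolds of $\operatorname{Ker}\alpha$.
\end{lemma}

\begin{proof}
As $\D\ell=h$, locally in $O$ we have $\ell=\ell(\tau)$, for a submersion $\tau$ and a regular curve in $(\R^3)^*$. Then $\ell(x)=1$ and $\ell'(x)=0$. Differentiating the last equality, we get $\ell''(x)\,d\tau=-\ell'\varpi\ne0$, and so
\begin{equation}\label{dev}
h=-\ell'\otimes\ell'/\ell''(x).
\end{equation}
Each level of $\tau$ develops into a straight line. Its direction vector $z$ has $\ell(z)=\ell'(z)=0$ and spans $Z$.

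Solve the equations $\dot\gamma=\sigma z$ and $\nabla_{\dot\gamma}z=0$, with such an initial vector $z$ and with $\sigma$ as in Section~\ref{dm}. While in $O$, the curve $\gamma$ runs in an integral manifold of $\operatorname{Ker}h$. Along it, $x=x_0+tz$ and \eqref{dev} holds, with $x_0,z,\ell',\ell''$ parallel. Hence $\gamma$ never leaves $O$. As $h$ is bounded and $\ell'$ is a constant multiple of $\det(x,z,\cdot)$, we also have $|z|^2\le C|\ell''(x_0+tz)|$. The solution therefore exists for all $t\in\R$. Since $\ell''(x_0+tz)$ never vanishes, $\ell''(z)=0$. Thus $Z$ does not depend on $\tau$.

A local $\D$-parallel section $z$ of $Z$ gives a $\nabla$-parallel form $dr=\omega(z,\cdot)$. By symmetry of $\nabla h$, our $h$ equals $dr\otimes dr$ times a function of $r$. Hence $\nabla\alpha=\psi\,\alpha\otimes\alpha$, where $\psi$ is locally a function of $r$. In particular, $d\alpha=0$.

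Let $O\ne M$. Then $\psi^2$ is nonconstant on each component of $O$, for otherwise the estimate $|\nabla\alpha|\le C|\alpha|$ would keep $\alpha$ from tending to $0$ along a path to the boundary. Choose an arc on which $\psi^2$ has a nonzero derivative, and parametrize it by $t$ with $dt=\alpha$. The maximal integral manifolds $N_t$ of $\operatorname{Ker}\alpha$ through its points are mutually distinct. They are totally geodesic, and complete since $\alpha$ is parallel along them. By the coarea formula, $\int\operatorname{vol}(N_t)\,dt\le\int_O|\alpha|<\infty$. Some $N_t$ is thus compact (Remark~\ref{norms}). It is a component of a regular level of $\psi^2$, and the nearby levels form a tube.
\end{proof}

\begin{lemma}\label{ruled}
If $\kappa$ is a nonzero constant, the discriminant of $T$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose that it does. As $\kappa$ is constant, $T$ is $h$-traceless, and $O=\{T\ne0\}$ is nonempty since $\nabla R\neq0$. A nonzero traceless binary cubic with a multiple root is the cube of an $h$-null covector. Thus $T=\alpha^{\otimes3}$ on $O$. Define a section $X$ of $Q$ by $\omega(X,\cdot)=\alpha$ and, locally, let $\alpha(Y)=1$. Then $h(X,\cdot)=b\alpha$, with $b^2=-\kappa$.

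Since $h(X,X)=0$ and $T(\cdot,X,X)=0$, the line field $\R X$ is parallel, so that $\nabla\alpha=\phi\otimes\alpha$ for a $1$-form $\phi$. Symmetry of $\nabla T$ gives $\phi=\psi\alpha$ for some function $\psi$. Hence $d\alpha=0$ and, by \eqref{cuq}, $d\psi\wedge\alpha=b\,\omega$.

For $\tau\in\R$ set $y_\tau=x+b^{-1}(\tau-\psi)X$. Then $\D y_\tau$ vanishes on $\operatorname{Ker}\alpha$. The form $\Phi_\tau=b^{-1}\alpha\wedge\Omega(y_\tau)$ is therefore closed. It is a polynomial $\sum_i\tau^i\Phi^{(i)}$ in $\tau$, and $\sum_i\psi^i\,d\psi\wedge\Phi^{(i)}=\omega\wedge\Omega(x)$.

For compactly supported functions $F$ on $\R$ we have $\int_Od[F(\psi)\Phi^{(i)}]=0$. To see this, multiply by a cut-off function of $|\alpha|/\delta$ and let $\delta\to0$, noting that $d\log|\alpha|$ and $\Phi^{(i)}$ are bounded wherever $\psi$ is. Thus $\int_OF(\psi)\,d\psi\wedge\Phi^{(i)}=c_i\int_\R F$ for some constants $c_i$. Consequently, $\psi$ pushes the finite nonzero measure $\omega\wedge\Omega(x)$ on $O$ forward to a measure on $\R$ with the polynomial density $\sum_ic_i\tau^i$. This is impossible.
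\end{proof}

\begin{proposition}\label{notube}
If there are no tubes, then {\rm(c)} of Theorem~\ref{B} holds for a finite covering of $M$.
\end{proposition}

\begin{proof}
All basic functions on $M$ are constant. So are those on finite coverings, as one sees using symmetric functions of their values. If $\kappa=0$, Lemma~\ref{cyl} gives $O=M$, and $\alpha$ is the required form. If $\kappa\ne0$, the discriminant of $T$ is a nonzero constant by Lemma~\ref{ruled}. On a finite covering we then have $T=\theta_1^3\pm\theta_1\theta_2^2$, for a coframe $\theta_1,\theta_2$ of $Q$ parallel along the leaves. Hence $d\theta_i=c_i\omega$, with basic, and thus constant, functions $c_i$. Some nontrivial constant combination of $\theta_1,\theta_2$ is closed.
\end{proof}

\section{Proofs of the main results}\label{pm}

\begin{proof}[Proof of Theorem~\ref{B}]
By Propositions~\ref{stab} and~\ref{notube} and Remark~\ref{fit}, one of (a)--(c) holds, unless we have \eqref{ncl} and some $U^*$ has a noncompact leaf space. In that case, by Proposition~\ref{caps}, $U^*$ together with finitely many compact leaves forms an open and closed set, equal to $M$. These leaves have codimension two, and so the holonomy group of the tube $U$ has index at most two in $H$. It is dense in the circle $\exp\R K$. Hence $H$ lies in a conjugate of $\mathrm O(2)\subseteq\mathrm{SO}(3)$ and, being torsion-free, in $\exp\R K$. In particular, $K$ is defined and parallel on all of $M$.

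As $H$ is free Abelian, there exist arbitrarily small closed $1$-forms $\beta$ on $M$ for which $\gamma\mapsto\bar\gamma\exp(K\int_\gamma\beta)$ has a finite image. If $\beta=dF$ on the universal covering, then $[e^{FK}x]$ is still a submersion, and it descends to a finite covering of $M$. Ehresmann's theorem yields (d).

It remains to show that (i)--(iv) fail in case (d), and in case (a) with $\chi(\Sigma)\ne0$.

(i) In case (a), $n-3$ is even by Lemma~\ref{parity}. In case (d), the latitude of $[x]$ is a function on $M$ with critical points only over the poles, so that it assumes all possible values. The $K$-invariant polynomial \eqref{pol} has a constant sign on the developed image of the dense set $U$. It is thus semidefinite on $\R^3$, and its degree $n-3$ is even.

(iv) On a finite covering there is a parallel form $B$ as in Lemma~\ref{parity}, which in case (d) we take to be Euclidean. By \eqref{con}, $\nabla d[B(x)]=2B(\varpi,\varpi)-2B(x)h$, and $Q$ is $B$-orthogonal to $x$ at critical points of $B(x)$. Hence $h$ is definite on $Q$ at a maximum or at a minimum of $B(x)$, according as $B$ is positive or negative on $x^\perp$.

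(iii) If $g$ is locally homogeneous, then $\kappa$ is a positive constant by the last paragraph, and $T$ is traceless and without zeros. The three null lines of $T$ in $Q$ are parallel along the leaves. In case (a) this gives $\chi(\Sigma)=0$. In case (d) it makes the holonomy of a compact leaf in $\partial_+$ finite, and hence trivial, contrary to \eqref{ncl}.

(ii) Suppose that the index is at most two, so that $V$ is definite. We use the following results on closed affine manifolds. If the linear holonomy is distal (for instance, block triangular with orthogonal diagonal blocks), some finite covering is a complete affine nilmanifold \cite{fried}. Being a complete affine nilmanifold is equivalent to having unipotent linear holonomy \cite[Theorem A]{fgh}.

Let $L$ be any leaf in case (a), or a leaf in $\partial_+$ in case (d). By \eqref{cur} it is an affine manifold, with orthogonal holonomy in both $V$ and $\dz\cong Q^*$. By the results just quoted, these two holonomy groups are finite. In case (d) this contradicts \eqref{ncl}.

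In case (a), the finite covering $L'$ of $L$ defined by the holonomy of $V$ is a nilmanifold. Let $\mathfrak g$ be its Lie algebra and $r=\dim[\mathfrak g,\mathfrak g]$. By Nomizu's theorem \cite{nomizu}, $H^*(L',\R)=H^*(\mathfrak g)$, and so $b_1(L')=n-2-r$. For $u_y$ as in Section~\ref{dm}, the operators $y\mapsto\int_\gamma u_y$, where $\gamma\in H_1(L',\R)$, form a subbundle $\mathcal A$ of $\operatorname{Hom}(E,V)$. It is parallel over $M$, since $du_y=0$. The evaluation $\mathcal A\to V$ at $x$ is onto, as nonzero components of $u_x$ have no zeros on $L'$ and cannot be exact. Its kernel $\mathcal A_0$ thus has fibre dimension $d\le2-r$.

For $w\in Q$, the form $\langle u_x\wedge u_w\rangle$ is exact on $L'$ by \eqref{dze}. Replacing $u_x,u_w$ with cohomologous invariant forms, we obtain an element of the $r$-dimensional space $d\mathfrak g^*$. It vanishes for all $w$ in a subspace of $Q$ of dimension at least $2-r\geq d$. By surjectivity of the evaluation, such $w$ are annihilated by $\mathcal A_0$. Hence $d\ne2$. If $d=1$, the kernel of $\mathcal A_0$ in $Q$ defines a line field on $\Sigma$, which is impossible. If $d=0$, the determinant of the evaluation $\mathcal A\to V$ at $y\in E$ is a polynomial of degree $n-4$ satisfying the hypotheses of Lemma~\ref{parity}. This is a contradiction, as $n$ is odd.
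\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In rank two, we combine Theorem~\ref{B} with Remark~\ref{tisch}, noting that a bundle over the torus is also a bundle over the circle. A compact rank-one manifold which is not locally homogeneous is, up to a double covering, a bundle over the circle \cite[Theorem A]{dt-top}. In the locally homogeneous rank-one case, $h=\pm\alpha\otimes\alpha$ for a closed $1$-form $\alpha$ without zeros, defined up to a sign \cite[Section 2]{terek}, and Remark~\ref{tisch} applies to a double covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In rank one, $\dz$ is the required line field. In rank two, $\kappa=0$. We first show that $Z$ of Lemma~\ref{cyl} extends from $O$ to a $\D$-parallel line subbundle of $E$ over $M$. We may assume that $O\ne M$. Every component of $O$ then contains a tube with totally geodesic slices.

If \eqref{ncl} holds, such a tube is straight, and $U^*=M$ by Lemma~\ref{extend}. The lines provided by Lemma~\ref{types} for all tubes then form the required extension.

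Otherwise we have (a), and $\Sigma$ is a torus by Theorem~\ref{B}. The slices of our tubes project onto disjoint simple closed curves in $\Sigma$. These develop into straight lines, and so have nontrivial holonomy. They are therefore essential, and all represent, up to orientation, a single element $\gamma\in\pi_1\Sigma$. In each tube $\bar\gamma$ fixes the covectors $\ell(\tau)$, which span the annihilator of $Z$. Thus $Z=\operatorname{Im}(\bar\gamma-1)$. As $\pi_1\Sigma$ is Abelian, this formula defines the extension.

Since $\D\ell=h$ annihilates $Z$, the restriction of $\ell$ to $Z$ is parallel. It vanishes on $O$, and hence everywhere. Thus $Z$ is a $\nabla$-parallel subbundle of $Q$, and $(\varpi^{-1}Z)^\perp$ is a null parallel line field containing the image of $h^\sharp$. Being determined by that image over $O$, it descends from our finite covering, which we may assume regular, to the original manifold.
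\end{proof}

\section*{Appendix: Examples with compact leaves}

For $n\ge5$, let $M$ be the product of a torus, with the angular coordinates $\xi_1,\xi_2,w_1,\dots,w_{n-5}$, and a Heisenberg nilmanifold. The latter is a circle bundle over the $(y_1,y_2)$-torus, with the connection form $\beta=dr+y_1dy_2-y_2dy_1$. Given a nonconstant function $\phi>0$ on the $(y_1,y_2)$-torus, choose a constant $c>0$ and a function $\psi$ on that torus with $\psi_{11}+\psi_{22}+6=c\phi^4$. We set
\[
g=\phi^2g_1,\qquad g_1=2\,dy_1d\xi_1+2\,dy_2d\xi_2+\beta^2+\psi\,(dy_1^2+dy_2^2)+\textstyle\sum_jdw_j^2.
\]
If $\xi_1,\xi_2$ are replaced by $\xi_1-y_2r$ and $\xi_2+y_1r$, then $g_1$ becomes the sum of a constant metric and the tensor $\psi\,(dy_1^2+dy_2^2)+(y_1dy_2-y_2dy_1)^2$. Hence $dy_1,dy_2$ are $g_1$-parallel, $g_1$ is Ricci-flat, and its curvature tensor is $\pm\frac12c\phi^4(dy_1\wedge dy_2)^{\otimes2}$.

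The formulae for conformal changes show that $\phi^3dy_1\wedge dy_2$ is $g$-parallel, while
\[
W=\pm\tfrac12c\,(\phi^3dy_1\wedge dy_2)^{\otimes2},\qquad h=\phi\operatorname{Hess}(1/\phi).
\]
The tensor $h$ is not parallel, since it is semidefinite, with opposite signs, at the maxima and minima of $\phi$, without vanishing identically. Thus $(M,g)$ is a compact rank-two ECS manifold realizing (a), with $\Sigma$ a torus. At any nondegenerate critical point of $\phi$ its Ricci tensor has rank two, so that the earlier fibration theorems do not apply to it.

\end{document}
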